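\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Photon Propagation in Higher Derivative\\[6pt]
Gravity at Two Loops}\\[24pt]
\un{Abstract}
\end{center}

We calculate to order $\alpha^2$ the couplings of two photons to the
curvature which are induced by electron loops, and from them the low
frequency velocity of light in an arbitrary spacetime. The Ricci term in
the Drummond--Hathrell velocity shift is multiplied by
$1+725\alpha/198\pi$ and the Weyl term by $1+25\alpha/12\pi$. Both
corrections enlarge the superluminal shift. In an expanding universe its
sign is that of $\rho+p$, and the sign of $\rho-3p$ plays no role. At one
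loop the velocity shifts in gravitational and in electromagnetic
backgrounds share a factor 11. We find that this universality fails at two
loops.

\newpage

Classical light rays in a gravitational field are null geodesics. In QED a
photon spends part of its time as an electron-positron pair, on which tidal
forces act, and one may ask how much this changes its velocity. To first
order in the curvature and in $1/m^2$, where $m$ is the electron mass, the
answer is contained in the one-particle irreducible effective Lagrangian
\begin{align}
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}
-\lambda\big[&\,aRF_{\mu\nu}F^{\mu\nu}+bR_{\mu\nu}F^{\mu\rho}F^\nu{}_\rho
+cR_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}\nonumber\\
&+c_0(\nabla_\mu F^{\mu\nu})^2\big],\qquad
\lambda=\frac{\alpha}{720\pi m^2}.
\label{L}
\end{align}
Drummond and Hathrell [1] found $a=-5$, $b=26$, $c=-2$ at one loop. We
calculate the next order, with the result
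\begin{equation}
a=-5-\frac{295}{18}\frac\alpha\pi,\qquad
b=26+\frac{800}{9}\frac\alpha\pi,\qquad
c=-2-\frac{25}{6}\frac\alpha\pi .
\label{abc}
\end{equation}
The coefficient $c_0$ belongs to the flat space vacuum polarisation and
does not enter the velocity. Let $k$ be the null direction of the photon,
normalised to unit frequency in the frame of the observer, and let $\hat e$
be one of its two linear eigenpolarisations. Then
\begin{equation}
v-1=\frac{\alpha}{360\pi m^2}\left[
11\left(1+\frac{725}{198}\frac\alpha\pi\right)R_{kk}
-4\left(1+\frac{25}{12}\frac\alpha\pi\right)C_{k\hat ek\hat e}\right],
\label{v}
\end{equation}
where $C$ is the Weyl tensor and a vector written as an index denotes
contraction with it.

The one-loop graviton-photon vertex goes back to Berends and Gastmans [2].
The action of [1] has been extended to all orders in derivatives by Shore
[3], and to all orders in the electromagnetic field by Bastianelli,
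D\'avila and Schubert and by Avramidi and Fucci [4]. Hollowood, Shore and
Stanley [5] found the refractive index at all frequencies, and showed that
the wavefront moves on the light cone even when the low frequency velocity
exceeds 1. All this work is at one loop, as are the recent studies [6] of
causality and lensing. In flat space the Euler--Heisenberg action has long
been known at two loops [7]. Latorre, Pascual and Tarrach [8] noticed that
the factor 11 in (\ref{v}) also governs the velocity shift in
electromagnetic and thermal backgrounds. Dittrich and Gies [9] found that
it there becomes $11+\frac{1955}{36}\frac\alpha\pi$, and took this
correction to be as universal as the 11 itself. Mohanty and Prasanna [10]
argued against the superluminal shift altogether. In their account the
curvature terms of the classical wave equation give the photon a mass,
outweigh the couplings (\ref{L}), and keep the velocity at or below 1
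provided $\rho\ge3p$.

In this paper we derive (\ref{abc}), of which we know no earlier
determination. It shows that the next radiative correction strengthens the
effect found in [1], and it gives the energy condition for subluminal
propagation to order $\alpha^2$. It also shows that {\it the
gravitational 11 becomes $11+\frac{725}{18}\frac\alpha\pi$}, so that the
correction found in [9] does not extend to gravity. We obtain $a$ and
$b+2c$ from a single two-loop vacuum diagram, evaluated on a product of two
spaces of constant curvature. A third combination follows from the trace
anomaly and the published two-loop amplitude for the decay of a Higgs boson
into two photons. The calculation is perturbative in $\alpha$ and the
metric is a fixed background.

We set $\hbar$ and the flat space speed of light equal to 1. The signature
is $(-+++)$, the sphere has $R>0$, $m$ is the pole mass and
$\alpha=e^2/4\pi$ is the Thomson coupling. Write the three curvature terms
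in the bracket of (\ref{L}) as
$\mathcal M^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$. Since
$\nabla_\mu F^{\mu\nu}=O(\lambda)$, the $c_0$ term acts only at order
$\lambda^2$, and the field equation is
\begin{equation}
\nabla_\mu\left(F^{\mu\nu}
+4\lambda\mathcal M^{\mu\nu\rho\sigma}F_{\rho\sigma}\right)=0 .
\end{equation}
Insert an eikonal wave with wave vector $k$, keep the terms quadratic in
$k$, and project on the two transverse directions. To first order in
$\lambda$ the eigenpolarisations diagonalise $\mathcal M_{kikj}$, and
\begin{equation}
k^2=-8\lambda\mathcal M_{k\hat ek\hat e}
=-2\lambda\left(bR_{kk}+4cR_{k\hat ek\hat e}\right).
\end{equation}
At unit frequency $k^2=-2(v-1)$. Also
$R_{k\hat ek\hat e}=C_{k\hat ek\hat e}+\frac12R_{kk}$. Hence
\begin{equation}
v-1=\lambda\left[(b+2c)R_{kk}+4c\,C_{k\hat ek\hat e}\right],
\end{equation}
and (\ref{v}) follows from (\ref{abc}). This is the part of the velocity
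shift which is linear in the curvature and independent of the frequency
$\omega$. It applies for $L^{-1}\ll\omega\ll m^2L$, where $L$ is the length
scale of the background. It is not the velocity of a wavefront.

The transverse matrix $C_{kikj}$ is traceless, with eigenvalues
$\pm|\Psi_0|$, where $\Psi_0$ is the Newman--Penrose scalar. By (\ref{v})
and Einstein's equation, both polarisations have $v\le1$ if and only if
\begin{equation}
8\pi G\,T_{kk}\le-\frac4{11}
\left(1-\frac{625}{396}\frac\alpha\pi\right)|\Psi_0| .
\end{equation}
If the null energy condition holds, this is possible only for
$T_{kk}=\Psi_0=0$. At one loop that conclusion follows from Shore's
polarisation sum rule [11].

\bigskip\noindent
\un{Homogeneous Cosmologies (Friedmann-Robertson-Walker Metric)}:

We first recall why the classical theory adds no mass term to (\ref{v}).
Maxwell's equations are conformally invariant. In the metric
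$e^{2\varphi(\tau)}(-d\tau^2+d\vec x^{\,2})$ the potential
$A_1=e^{i\omega(x^3-\tau)}$ is therefore an exact solution for every
equation of state, and it travels with velocity 1. The mass proportional to
$(\rho-3p)^{1/2}$ in [10] comes from keeping the curvature terms of the
wave equation while dropping derivatives of the amplitude, which are of the
same order. In any spacetime those curvature terms contain no derivative of
$F_{\mu\nu}$, and so they cannot alter the characteristics.

The quantum correction does not vanish. With $C_{\mu\nu\rho\sigma}=0$ and
$R_{kk}=8\pi G(\rho+p)$, equation (\ref{v}) gives for both polarisations
\begin{equation}
v=1+\frac{11}{45}\,\frac{\alpha G(\rho+p)}{m^2}
\left(1+\frac{725}{198}\frac\alpha\pi\right).
\end{equation}
The two-loop term raises the shift by $0.85\%$. (Direct interactions of the
photon with the cosmic matter are a separate effect.)

\bigskip\noindent
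\un{Static Black Holes (Schwarzschild Metric)}:

Let a static observer at radius $r$ see the photon at an angle $\chi$ to
the radial direction. Then
$C_{k\hat ek\hat e}=\mp3GM\sin^2\chi/r^3$. The upper sign is for
polarisation in the plane of the orbit and the lower sign for polarisation
normal to it. Thus
\begin{equation}
v=1\pm\frac{\alpha}{30\pi m^2}\,\frac{GM\sin^2\chi}{r^3}
\left(1+\frac{25}{12}\frac\alpha\pi\right).
\end{equation}
Radial photons have $v=1$. In every other direction one polarisation is
superluminal, and the two-loop term raises the birefringence by $0.48\%$.

\bigskip\noindent
\un{Higher Derivative Gravity at Two Loops (Product Metrics)}:

We now derive (\ref{abc}). We pass to Euclidean signature, where
$\mathcal L_E=-\mathcal L$, and work in $d=4-2\eps$ dimensions with
$\tr1=4$. The background is $\Sigma\times N$. The surface $\Sigma$ has
constant Gauss curvature $\kappa$ and carries a constant magnetic field
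$B$. The space $N$ has dimension $n=2-2\eps$ and constant sectional
curvature, and its scalar curvature is $R_N$. Put $f=eB$, which is not
renormalised, and write the terms of order $f^2\times$ curvature as
\begin{equation}
\mathcal L_E\supset\frac{f^2}{8\pi^2m^2}
\left(\ell_NR_N+\ell_\Sigma\kappa\right).
\end{equation}
The field is covariantly constant, so total derivatives and the $c_0$ term
vanish. The bracket in (\ref{L}) equals $2B^2[aR_N+(2a+b+2c)\kappa]$, and
therefore
\begin{equation}
a=180\,\ell_N,\qquad 2a+b+2c=180\,\ell_\Sigma .
\label{match}
\end{equation}

Let $\D$ be the Dirac operator, $K_T=e^{T\D^2}$ its heat kernel and $m_0$
the bare mass. The one-loop and two-loop terms of the effective action are
\begin{align}
\Gamma_1&=\frac12\int_0^\infty\frac{dT}{T}\,e^{-m_0^2T}\,{\rm Tr}\,K_T,
\label{G1}\\
\Gamma_2&=-\frac{e^2}2\int\!dx\,dx'\int_0^\infty\! dt\;\Delta_{t\,\mu\nu'}
\tr\big[\gamma^\mu S(x,x')\gamma^{\nu'}S(x',x)\big],
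\label{G2}
\end{align}
where $S=\int_0^\infty dT\,e^{-m^2T}(m-\D)K_T$ is the electron propagator.
We use the Feynman gauge, so $\Delta_{t\,\mu\nu'}$ is the heat kernel of
the Hodge Laplacian on one-forms. The scalar heat kernel is denoted by
$\Delta_t$. The use of heat kernels in two-loop vacuum diagrams is standard
[7,12].

We shall expand (\ref{G2}) in the curvature under the integral sign. This
gives the contribution of loop momenta of order $m$ [13], so we must check
that soft photons add nothing. When the internal photon is soft the
electron loop shrinks to a local gauge invariant vertex. The lowest such
vertex containing the background field is the Euler--Heisenberg vertex
$F^4/m^4$. Closing two of its legs gives a term of order
$f^2\times({\rm curvature})^2/m^4$, which is beyond our order.

The diagram factorises. Take the Dirac matrices to be
$\sigma^1\otimes1$ and $\sigma^2\otimes1$ along $\Sigma$, and
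$\sigma^3\otimes\gamma^i$ along $N$. Then
$\D=\D_\Sigma\otimes1+\sigma^3\otimes\D_N$ and $K_T$ is the product of the
kernels of the two factors. The photon kernel is the one-form kernel on one
factor times the scalar kernel on the other. On either factor define
\begin{equation}
P=\int dx'\,\Delta_t\tr[K_1K_2],\qquad
V=\int dx'\,\Delta_{t\,\mu\nu'}\tr[\gamma^\mu K_1\gamma^{\nu'}K_2],
\end{equation}
with $K_1=K_{t_1}(x,x')$ and $K_2=K_{t_2}(x',x)$. Let $\tilde P$ and
$\tilde V$ be the same integrals with each $K$ replaced by $\D K$. We
divide all four by the value of $P$ at zero field and curvature. On $N$
this value is $(4\pi)^{-n}Q^{-n/2}\tr1$, where $Q=t_1t_2+(t_1+t_2)t$, and
on $\Sigma$ it is the same with $n=2$.

Traces with an odd number of Dirac matrices from either factor vanish. The
matrix $\sigma^3$ commutes with $K$ and anticommutes with $\D_\Sigma$ and
$\sigma^{1,2}$. Also $\tilde V_\Sigma=0$, because
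$\gamma^\mu\gamma^\nu\gamma_\mu=0$ in two dimensions. The Lagrangian from
(\ref{G2}) is therefore
\begin{align}
\mathcal L_2&=-\frac{2e^2}{(4\pi)^d}\int_0^\infty dt_1\,dt_2\,dt\;
Q^{-d/2}e^{-m^2(t_1+t_2)}\,W,\nonumber\\
W&=m^2(V_\Sigma P_N+P_\Sigma V_N)+P_\Sigma\tilde V_N
-V_\Sigma\tilde P_N-\tilde P_\Sigma V_N .
\label{W}
\end{align}
Change variables to
\begin{equation}
t_1=u\xi,\qquad t_2=u(1-\xi),\qquad t=\frac{u\zeta y}{1-y},\qquad
\zeta\equiv\xi(1-\xi).
\end{equation}
The measure, including $Q^{-d/2}$, becomes $u^{-2+2\eps}du$ times the
measure in
\begin{equation}
\langle\,\cdots\rangle=\int_0^1d\xi\,\zeta^{-1+\eps}
\int_0^1dy\,(1-y)^{-\eps}\,(\cdots).
\end{equation}
At order $f^2\times$ curvature, the terms of $W$ containing $m^2$ are
proportional to $u^3$ and the others to $u^2$. After the $u$ integral,
\begin{equation}
\mathcal L_2=-\frac{2e^2\,\Gamma(1+2\eps)}{(4\pi)^d\,m^{2+4\eps}}\,
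f^2\,\big\langle R_NW_N+\kappa W_\Sigma\big\rangle .
\label{L2}
\end{equation}
Here $W_N$ and $W_\Sigma$ are the coefficients of $f^2R_N$ and $f^2\kappa$
in $W$, evaluated at $u=1$ with $m^2$ replaced by $\theta\equiv1+2\eps$. We
set $u=1$ from now on.

{\it The factor $N$.} Let $r$ be the geodesic distance, $\hat r$ the unit
tangent, $z=r^2/4$ and $g_T=(4\pi T)^{-n/2}e^{-z/T}$. We suppress the
parallel propagators, which cancel in the traces. To first order in $R_N$
the volume element is $1-2R_Nz/3n$ times the flat one, and the standard
kernels [14] are
\begin{align}
\Delta_T&=g_T\Big[1+R_N\Big(\frac z{3n}+\frac T6\Big)\Big],&
\Delta_{T\,\mu\nu'}&=\Big(1-\frac{R_NT}n\Big)\Delta_T\,\delta_{\mu\nu'},
\nonumber\\
K_T&=g_T\Big[1+R_N\Big(\frac z{3n}-\frac T{12}\Big)\Big],&
\D K_T&=-\frac r{2T}\Big(1+\frac{R_NT}{6n}\Big)\gamma\cdot\hat r\,K_T .
\label{kN}
\end{align}
The last formula is obtained by applying
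$\gamma\cdot\hat r\,(\partial_r-R_Nr/4n)$ to $K_T$. The direction $\hat r$
is opposite in the two electron lines. The three Gaussians give $z$ the
weight $z^{n/2-1}e^{-z/w}$, where
\begin{equation}
w=t_1t_2t/Q=\zeta y .
\end{equation}
Its first two moments are $nw/2$ and $n(n+2)w^2/4$. With
$\mu=(2w+2t-1)/12$ we obtain
\begin{align}
P_N&=1+R_N\mu,\qquad\qquad V_N=n+R_N(n\mu-t),\nonumber\\
\tilde P_N&=-\frac y2\Big[n+R_N\Big(n\mu+\frac{2w+1}6\Big)\Big],\nonumber\\
\tilde V_N&=-\eps y\Big[n+R_N\Big(n\mu+\frac{2w+1}6-t\Big)\Big].
\label{PN}
\end{align}

{\it The factor $\Sigma$.} The volume element and the photon kernels are as
above with $n=2$ and $R_N$ replaced by $2\kappa$. The spinor component with
$\sigma^3=\sigma=\pm1$ feels the field $\beta=f-\sigma\kappa/2$, which
includes the spin connection. On it $-\D^2=-\nabla_\beta^2-\sigma\beta$.
In the radial gauge the potential has the angular component
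$\frac12\beta r(1+\kappa z/3)$, so to first order in $\kappa$ the heat
equation reads
\begin{equation}
\partial_TK^\sigma=\Big[z\partial_z^2+\Big(1-\frac{2\kappa z}3\Big)\partial_z
-\beta^2z\Big(1+\frac{2\kappa z}3\Big)+\sigma\beta\Big]K^\sigma .
\end{equation}
Substitution shows that, through order $\kappa f^2$, the solution is
\begin{gather}
K^\sigma_T=g_T\exp\Big[\sigma fT+\kappa\Big(\frac z3-\frac T6\Big)
-(f^2-\sigma\kappa f)\Lambda_T-\kappa f^2\Xi_T\Big],\label{kS}\\
\Lambda_T=\frac{Tz}3+\frac{T^2}6,\qquad
\Xi_T=\frac{2Tz^2}{15}+\frac{2T^2z}{15}+\frac{2T^3}{45}.\nonumber
\end{gather}
The Dirac operator acts on this kernel as
$\frac12r\,\gamma\cdot\hat r\,[\partial_z+\sigma\beta(1+\kappa z/3)]$. The
result is independent of $\sigma$, as it must be since $\D$ commutes with
$K_T$:
\begin{gather}
\D K_T=-\frac r{2T}\,\gamma\cdot\hat r\;g_T\exp\Big[\frac{\kappa z}3
-f^2\tilde\Lambda_T-\kappa f^2\tilde\Xi_T\Big],\\
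\tilde\Lambda_T=\frac{Tz}3+\frac{T^2}3,\qquad
\tilde\Xi_T=\frac{2Tz^2}{15}+\frac{T^2z}5+\frac{2T^3}{15}.\nonumber
\end{gather}
Omitting the terms of order $\kappa f^0$, which are not needed, write
\begin{gather}
P_\Sigma=1+f^2(X_0+\kappa X_1),\qquad
V_\Sigma=2\big[1+f^2(Y_0+\kappa Y_1)\big],\nonumber\\
\tilde P_\Sigma=-y\big[1+f^2(Z_0+\kappa Z_1)\big].
\label{PS}
\end{gather}
In $P_\Sigma$ the two kernels have the same $\sigma$, and in $V_\Sigma$
they have opposite $\sigma$. Let $\Lambda=\Lambda_{t_1}+\Lambda_{t_2}$, and
similarly for $\Xi$, $\tilde\Lambda$ and $\tilde\Xi$. These sums are
evaluated with $t_1^2+t_2^2=1-2\zeta$ and $t_1^3+t_2^3=1-3\zeta$. Put
$\delta=(t_1-t_2)^2=1-4\zeta$ and $\Omega=(2z+2t-1)/6$, and let braces
denote the average over $z$, for which $\{z^j\}=j!\,w^j$. Expanding the
exponentials and averaging over $\sigma$ gives
\begin{align*}
X_0&=\{\tfrac12-\Lambda\},&
X_1&=\{\Omega(\tfrac12-\Lambda)+\Lambda-\Xi\},\\
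Y_0&=\{\tfrac12\delta-\Lambda\},&
Y_1&=\{(\Omega-t)(\tfrac12\delta-\Lambda)+\tfrac16\delta(2z+1)-\Xi\},\\
Z_0&=-\{z\tilde\Lambda\}/w,&
Z_1&=-\{\tfrac13z(z+t)\tilde\Lambda+z\tilde\Xi\}/w .
\end{align*}
Explicitly,
\begin{gather}
X_0=\frac{1+\zeta-w}3,\qquad Y_0=\frac{1-5\zeta-w}3,\qquad
Z_0=-\frac{1-2\zeta+2w}3,\nonumber\\
X_1=\frac t3X_0+\frac{6-23\zeta+33w+34\zeta w-44w^2}{90},\nonumber\\
Y_1=-\frac{2t}3Y_0+\frac{6-23\zeta+33w-146\zeta w-44w^2}{90},\nonumber\\
Z_1=\frac t3Z_0-\frac{12-36\zeta+56w-112\zeta w+132w^2}{90}.
\label{XYZ}
\end{gather}

{\it The parameter integrals.} Define
\begin{equation}
\G=(2\theta+ny)Y_0,\qquad \cH=(\theta-\eps y)X_0+yZ_0 .
\end{equation}
Inserting (\ref{PN}) and (\ref{PS}) into (\ref{W}), we have
\begin{align}
W_N&=\mu(\G+n\cH)-t\cH+\tfrac16y(2w+1)(Y_0-\eps X_0),\nonumber\\
W_\Sigma&=(2\theta+ny)Y_1+n\big[(\theta-\eps y)X_1+yZ_1\big].
\end{align}
A pole in $\eps$ can come only from a term with no factor of $\zeta$, or
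from a term with the factor $t=\zeta y/(1-y)$. In all other terms we may
put $\eps=0$. Dropping also $O(\eps^2)$, we find from (\ref{XYZ})
\begin{align}
W_N={}&\frac{y-2-3\eps}{18}+\frac{2\zeta}9(1+y+y^2)
-\frac{2\zeta^2y}9(2+5y+2y^2)\nonumber\\
&+\frac t6\big[\G+(n-6)\cH\big],\nonumber\\[4pt]
W_\Sigma={}&\frac{4+6\eps-2y}{15}-\frac\zeta{45}(46-79y+23y^2)
-\frac{\zeta^2y}{45}(112+122y+176y^2)\nonumber\\
&+\frac t3\big[n\cH-2\G\big].
\label{WW}
\end{align}
For the first three terms of each we need
$\int d\xi\,\zeta^{-1+\eps}=2/\eps+O(\eps)$ and $\int d\xi\,\zeta=1/6$,
together with $\int dy\,(1-y)^{-\eps}=1+\eps+\cdots$ and
$\int dy\,y(1-y)^{-\eps}=\frac12+\frac34\eps+\cdots$.

The terms with $t$ could have an infrared pole from $y=1$, coming from
$\int dy\,(1-y)^{-1-\eps}=-1/\eps$. At $y=1$, however,
$\G=(4+2\eps)(1-6\zeta)/3$ and $\cH=\eps/3$. Their integrals with
$\zeta^\eps d\xi$ are $-4\eps/9$ and $\eps/3$ to leading order. The poles
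therefore cancel, as current conservation requires, and leave the finite
terms $4/9$ and $-1/3$. In the remainder we may set $\eps=0$ and use
\[
\int_0^1d\xi\,\G=\frac{(1-y)(1+y)}9,\qquad
\int_0^1d\xi\,\cH=\frac{(1-y)(7+2y)}{18}.
\]
This gives
\begin{equation}
\langle t\G\rangle=\frac49+\frac5{54}=\frac{29}{54},\qquad
\langle t\cH\rangle=-\frac13+\frac{25}{108}=-\frac{11}{108}.
\end{equation}
Integrating (\ref{WW}) term by term,
\begin{align}
\langle W_N\rangle&=\Big(-\frac1{6\eps}-\frac{17}{36}\Big)+\frac{11}{27}
-\frac{19}{162}+\frac{17}{108}=-\frac1{6\eps}-\frac2{81},\nonumber\\
\langle W_\Sigma\rangle&=\Big(\frac2{5\eps}+\frac{17}{15}\Big)-\frac{17}{54}
-\frac{211}{405}-\frac{23}{54}=\frac2{5\eps}-\frac{52}{405}.
\label{Wint}
\end{align}

{\it Renormalisation.} By (\ref{kN}) and (\ref{kS}) at $z=0$, the trace of
$K_T$ contains $4(4\pi T)^{-d/2}f^2T^3(\kappa/15-R_N/36)$. Hence
(\ref{G1}) gives
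\begin{equation}
\mathcal L_1=\frac{2\,\Gamma(1+\eps)}{(4\pi)^{d/2}\,m_0^{2+2\eps}}\,f^2
\Big(\frac\kappa{15}-\frac{R_N}{36}\Big).
\label{L1}
\end{equation}
The one-loop relation between the bare mass and the pole mass is
\begin{equation}
\frac{m_0}m=1-\frac{e^2\,\Gamma(1+\eps)}{(4\pi)^{d/2}m^{2\eps}}\,
\frac{3-2\eps}{\eps(1-2\eps)} .
\end{equation}
Expressing (\ref{L1}) in terms of $m$ produces the factor
$(2+2\eps)(3/\eps+4)=6/\eps+14+O(\eps)$. We add (\ref{L2}), noting that
$\Gamma(1+\eps)^2=\Gamma(1+2\eps)+O(\eps^2)$, and find
\begin{align}
\ell_N&=-\frac1{36}+\frac\alpha{4\pi}\Big[-\frac1{36}\Big(\frac6\eps+14\Big)
-\langle W_N\rangle\Big]=-\frac1{36}-\frac{59}{162}\,\frac\alpha{4\pi},
\nonumber\\
\ell_\Sigma&=\frac1{15}+\frac\alpha{4\pi}\Big[\frac1{15}\Big(\frac6\eps+14\Big)
-\langle W_\Sigma\rangle\Big]=\frac1{15}+\frac{86}{81}\,\frac\alpha{4\pi}.
\end{align}
Both poles have cancelled. This checks (\ref{Wint}), since QED has no
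counterterm of dimension six. By (\ref{match}),
\begin{equation}
a=-5-\frac{295}{18}\frac\alpha\pi,\qquad
b+2c=22+\frac{725}9\frac\alpha\pi .
\label{two}
\end{equation}

The finite part of (\ref{W}) can be tested in flat space. There the $f^2$
term is $\G+n\cH$ with $\theta=2\eps$, and the $u$ integral gives
$\Gamma(2\eps)m^{-4\eps}$. The same integrations yield
$\langle\G+n\cH\rangle=3-13\eps/6$. This corresponds to a two-loop vacuum
polarisation at zero momentum, in terms of the bare mass, of
$\frac{\alpha^2}{4\pi^2}\big(-\frac3{2\eps}+\frac{13}{12}\big)$. It agrees
with the known value, eq.~(7) of [16].

\bigskip\noindent
\un{The Weyl Coupling (Conformally Flat Metrics)}:

A covariantly constant field cannot separate $b$ from $c$, so one more
relation is needed. Return to Lorentzian signature, take
$g_{\mu\nu}=e^{2\varphi}\eta_{\mu\nu}$, and consider the amplitude of first
order in $\varphi$ for two on-shell photons. For vanishing Weyl tensor,
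\[
R_{\mu\nu\rho\sigma}F^{\mu\nu}F^{\rho\sigma}
=2R_{\mu\nu}F^{\mu\rho}F^\nu{}_\rho-\tfrac13RF^2,\qquad
F^{\mu\rho}F^\nu{}_\rho=T_{\rm em}^{\mu\nu}+\tfrac14g^{\mu\nu}F^2 .
\]
The Maxwell stress tensor is traceless and conserved, so
$R_{\mu\nu}T_{\rm em}^{\mu\nu}
=-2T_{\rm em}^{\mu\nu}\partial_\mu\partial_\nu\varphi$
is a total derivative. The $c_0$ term vanishes on shell, and
$R=-6\,\Box\varphi$. Let $s$ be the squared invariant mass of the photon
pair. Then the amplitude from (\ref{L}) is that of the vertex
\begin{equation}
6\lambda s\Big[a+\frac{b+2c}4-\frac c3\Big]\varphi F^2 .
\label{eft}
\end{equation}

In QED the same amplitude is a matrix element of $\varphi\,T^\mu{}_\mu$. We
evaluate it with two published results. The first is the trace anomaly of
Adler, Collins and Duncan [15]. In our signature, and to the order needed,
it reads
\begin{equation}
-T^\mu{}_\mu=(1+\gamma_m)\,m_0\bar\psi\psi
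+\frac\alpha{6\pi}\Big(1+\frac{3\alpha}{4\pi}\Big)[F^2],\qquad
\gamma_m=\frac{3\alpha}{2\pi}.
\label{anom}
\end{equation}
The renormalised operator $[F^2]$ has its tree level two-photon matrix
element at $s=0$. That matrix element first depends on $s$ through
light-by-light scattering, at relative order $\alpha^2$, and so affects
(\ref{anom}) only at order $\alpha^3$.

The second result is the two-photon amplitude of a scalar $h$ with the
coupling $-h\,m_0\bar\psi\psi$. It is the amplitude of the vertex
$\frac\alpha{6\pi}\mathcal A\,hF^2$. For a quark with pole mass $m$,
eqs.~(3) and (4) of [16] give, apart from the overall colour and charge
factor,
\begin{equation}
\mathcal A=1+\frac7{30}\tau
+\frac{\alpha_s}\pi\Big(-1+\frac{122}{135}\tau\Big)+O(\tau^2),
\qquad\tau=\frac s{4m^2}.
\end{equation}
Every two-loop diagram has the colour factor $C_F=4/3$, so QED is obtained
by the replacement $\alpha_s\to3\alpha/4$. The vertex from (\ref{anom}) is
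then
\begin{equation}
\frac\alpha{6\pi}\Big[(1+\gamma_m)\mathcal A-1-\frac{3\alpha}{4\pi}\Big]
\varphi F^2
=\frac\alpha{6\pi}\Big(\frac7{30}+\frac{37}{36}\frac\alpha\pi\Big)
\tau\,\varphi F^2+O(\tau^2).
\end{equation}
The terms independent of $\tau$ cancel at both orders, as they must, since
a constant $\varphi$ leaves spacetime flat. Comparison with (\ref{eft})
gives
\begin{equation}
a+\frac{b+2c}4-\frac c3=\frac76+\frac{185}{36}\frac\alpha\pi .
\end{equation}
Together with (\ref{two}) this yields
\begin{equation}
c=3\Big(-5+\frac{11}2-\frac76\Big)
+3\Big(-\frac{295}{18}+\frac{725}{36}-\frac{185}{36}\Big)\frac\alpha\pi
=-2-\frac{25}6\frac\alpha\pi ,
\end{equation}
and then $b=26+\frac{800}9\frac\alpha\pi$. This completes the derivation of
(\ref{abc}), and so of (\ref{v}). The one-loop values of all three
coefficients have come out as in [1], although that result was not used.

The same reasoning suggests a further test. At second order in $\varphi$
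one expects the identification $1+h=e^{(1+\gamma_m)\varphi}$. The leading
large mass term $-\frac{11}{45}p_T^2/m^2$ of the spin-2 form factor for
$gg\to HH$ should then be proportional to $(b+2c)/(1+\gamma_m)^2$. By
(\ref{two}) its $C_F\alpha_s/\pi$ correction should be
$-\frac{131}{810}p_T^2/m^2$. That form factor has been computed at two
loops [17], so the combination $b+2c$ should be implicit there. We have not
checked this value against the printed formula, and nothing above depends
on it.

\bigskip\noindent
\un{References}:
\begin{enumerate}
\item I.T. Drummond and S.J. Hathrell, {\it Phys. Rev.} {\bf D22} (1980)
343.
\item F.A. Berends and R. Gastmans, {\it Ann. Phys.} {\bf 98} (1976) 225.
\item G.M. Shore, {\it A local effective action for photon-gravity
interactions}, gr-qc/0205042.
\item F. Bastianelli, J.M. D\'avila and C. Schubert, arXiv:0812.4849;
I.G. Avramidi and G. Fucci, arXiv:0902.1541.
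\item T.J. Hollowood and G.M. Shore, arXiv:0806.1019; T.J. Hollowood, G.M.
Shore and R.J. Stanley, arXiv:0905.0771.
\item M. Deb, J. Desai and D. Ghosh, arXiv:2602.06083; J. Rodal,
arXiv:2603.21352.
\item V.I. Ritus, {\it Sov. Phys. JETP} {\bf 42} (1975) 774.
\item J.I. Latorre, P. Pascual and R. Tarrach, {\it Nucl. Phys.}
{\bf B437} (1995) 60.
\item W. Dittrich and H. Gies, {\it Phys. Rev.} {\bf D58} (1998) 025004,
hep-ph/9804375.
\item S. Mohanty and A.R. Prasanna, {\it Photon propagation in Einstein and
higher derivative gravity}, {\it Nucl. Phys.} {\bf B526} (1998) 501.
\item G.M. Shore, {\it Nucl. Phys.} {\bf B460} (1996) 379.
\item I. Jack and H. Osborn, {\it Nucl. Phys.} {\bf B207} (1982) 474.
\item V.A. Smirnov, {\it Applied Asymptotic Expansions in Momenta and
Masses}, Springer (2002).
\item B.S. DeWitt, {\it Dynamical Theory of Groups and Fields}, Gordon and
Breach (1965); R. Camporesi, {\it Commun. Math. Phys.} {\bf 148} (1992)
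283.
\item S.L. Adler, J.C. Collins and A. Duncan, {\it Phys. Rev.} {\bf D15}
(1977) 1712.
\item M. Steinhauser, hep-ph/9612395. The two-loop expansion was obtained
earlier by S. Dawson and R.P. Kauffman, {\it Phys. Rev.} {\bf D47} (1993)
1264.
\item G. Degrassi, P.P. Giardino and R. Gr\"ober, arXiv:1603.00385.
\end{enumerate}
\end{document}
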